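\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\B{\mathbb{B}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\def\gL{\Lambda}
\def\gU{\Upsilon}
\def\gl{\lambda}
\def\go{\omega}
\def\iB{\operatorname{int}\mathbb{B}}
\def\op{\operatorname{op}}
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{Tr}}

\begin{document}
\title[A short proof of the heat trace expansion for cone operators]
{A short proof of the full heat trace expansion for non-self-adjoint
elliptic cone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

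\begin{abstract}
A short proof is given of Gil's theorem that $\tr e^{-tA}$ has a full
asymptotic expansion as $t\to0^+$ when $A$ is a parameter-elliptic
differential operator on a manifold with conical singularities. We deform
$A$ by rescaling its coefficients near the singularity and show that the
localized heat trace of this family satisfies a first order equation whose
right-hand side is, up to a negligible error, an interior heat trace.
Integrating the equation gives the expansion and its coefficients.
No cone pseudodifferential calculus is used.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a differential operator of order $m>0$ on a compact manifold of
dimension $n+1$ with conical singularities. {\sc Gil} \cite{Gil} proved that
if $A-\gl$ is parameter-elliptic on a sector
$\varphi\le\arg\gl\le2\pi-\varphi$ with $0<\varphi<\pi/2$, then
\[ \tr e^{-tA}\sim\sum_{k=0}^\infty C_k\,t^{(k-n-1)/m}
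   +\sum_{k=0}^\infty C_k'\,t^{k/m}\log t\quad\text{as } t\to0^+. \]
The operator need not be self-adjoint, and its coefficients may depend on the
radial variable $r$. Our aim is to give an elementary proof of this theorem in
the same generality, including the existence of the resolvent and the trace
class property of $e^{-tA}$.

Heat asymptotics on cones go back to {\sc Cheeger} \cite{Ch}, whose use of
dilations was developed by {\sc Callias} \cite{Ca} and by {\sc Br\"uning} and
{\sc Seeley} \cite{BS85}, \cite{BS87}. The latter authors treat second order
operators by means of a Bessel model resolvent and their singular asymptotics
lemma; see also \cite{HLV}. {\sc Lesch} \cite{Le} extended the scaling method
to self-adjoint operators of any order, with a full expansion when the
coefficients are independent of $r$ near the singularity. The proofs known to
us in the general case first describe the resolvent at the singularity to all
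orders. The one in \cite{Gil} combines {\sc Schulze}'s operator-valued
symbols, Mellin quantization and a version of the weakly parametric calculus
of {\sc Grubb} and {\sc Seeley}. {\sc Loya} \cite{Lo02}, \cite{Lo03}
constructs the resolvent and heat kernels on blown-up spaces. These methods
give more than the trace expansion, and they have been extended to
pseudodifferential operators \cite{GL} and to other domains \cite{GKM10}.

We will see that, for the trace, a norm bound on the resolvent is all that is
needed at the singularity. Let $A_\rho$, $0\le\rho\le1$, be obtained from
$A=A_1$ by replacing the coefficients $a_l(r)$ with $a_l(\rho r)$ for small
$r$. With a cut-off function $\go$ put
\[ Z(\rho,h)=\tr\big(\go\,e^{-h^mA_\rho}\big),\qquad
   F=(\rho\partial_\rho-h\partial_h)Z. \]
Near the singularity, a dilation turns a change of $\rho$ into a change of
$h$. For this reason $F$ only sees the region where $\go$ is not constant,
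and it has a classical interior expansion in $h$. Integration along a
hyperbola gives
\[ Z(1,h)=Z(h,1)+\int_h^1F(\rho,h/\rho)\,\frac{d\rho}{\rho}. \]
The first term is a heat trace at the fixed time $t=1$. It is smooth up to
$h=0$, because the $A_\rho$ form a smooth family of operators with a common
domain. The second term is expanded by Taylor's formula and produces the
logarithms.

Rescaling the coefficients is an idea of {\sc Br\"uning} and {\sc Seeley}
\cite{BS87}, who work on the infinite cone, and our last integration is an
elementary case of their lemma \cite{BS85}. Differentiating along dilations is
the familiar device behind virial identities and renormalization group
equations. What seems to be new is to keep the deformation on the compact
manifold, where its smoothness is evident, and to use the equation for $Z$ in
place of any description of the kernel near the singularity.

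Section~\ref{s-cone} fixes the notation. In Section~\ref{s-par} we recall
{\sc Seeley}'s interior parametrix and prove the resolvent bound. Such bounds
are known, cf.\ \cite{Gil}, \cite{GKM06}, \cite{SS}, but we do not quote any
result about cone operators. The argument sketched above is carried out in
Section~\ref{s-heat}, which ends with the main result,
Theorem~\ref{main}. Three routine facts about the weighted Sobolev spaces are
proved in the Appendix.

\section{Cone operators and their function spaces}\label{s-cone}
\subsection{Operators of Fuchs type}
Let $\B$ be a smooth compact manifold of dimension $d=n+1$ with boundary $X$.
Fix a collar $[0,2)\times X$ with variables $(r,x)$, and extend $r$ to a
smooth function on $\B$ with $r\ge2$ outside the collar. A {\em cut-off
function} is a function in $C_0^\infty([0,2))$ with values in $[0,1]$ that
equals $1$ near $0$. We write $\phi\prec\psi$ if $\psi=1$ near $\supp\phi$.

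A {\em cone differential operator} of order $m$ is a differential operator
$A$ of order $m$ on $\iB$ which in the collar is of {\em Fuchs type}:
\begin{equation}\label{fuchs}
 A=r^{-m}\sum_{l=0}^m a_l(r)(-r\partial_r)^l,\qquad
 a_l\in C^\infty\big([0,2),\mathrm{Diff}^{m-l}(X)\big).
\end{equation}
Its symbol $\sigma_b(A)$ is the principal symbol of $r^mA$, regarded as a
function on the $b$-cotangent bundle ${}^bT^*\B$. In the collar, including
$r=0$, it equals $\sum_l\sigma^{m-l}(a_l(r))(x,\xi)(-i\zeta)^l$. The
{\em model operator} of $A$ is
\[ A_\wedge=r^{-m}\sum_{l=0}^m a_l(0)(-r\partial_r)^l
   \quad\text{on } X^\wedge=\R_+\times X. \]

A family $A_\rho$, with $\rho$ in a compact interval, is {\em smooth} if its
coefficients, both in the interior and in \eqref{fuchs}, are jointly smooth in
all variables. For a quantity $f$ depending on $\rho$ we write
\[ f=\cO(g)\quad\text{if}\quad
   \sup_\rho\|\partial_\rho^jf\|\le C_j\,g\;\text{ for every } j\ge0. \]
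The symbol $O$ keeps its usual meaning, and $\cO(h^\infty)$ means $\cO(h^N)$
for all $N$.

\subsection{Weighted spaces and norms}
Fix a metric $g_X$ on $X$. Let $g_b$ denote the cylindrical metric
$(dr/r)^2+g_X$ on $X^\wedge$, and also a metric on $\iB$ that has this form
for $r\le1$. With $v=r/(1+r)$, the spaces used in \cite{Gil} are, up to
equivalence of norms,
\begin{equation}\label{spaces}
\begin{split}
 \cH^{s,\gamma}&=r^{\gamma-d/2}H^s(\iB,g_b),\\
 \cK^{s,\gamma}&=v^{\gamma-d/2}H^s\big(X^\wedge,v^{-2}(dr^2+r^2g_X)\big).
\end{split}
\end{equation}
We fix $\gamma\in\R$ and consider $A$ as an operator in $\cH=\cH^{0,\gamma-m}$
with domain $\cD=\cH^{m,\gamma}$. A smooth family of cone operators of order
$m$ is a smooth function with values in $\cL(\cD,\cH)$.

On both $\B$ and $X^\wedge$ put, for $0\le j\le m$ and $\gl\in\C$,
\[ \|u\|_j=\big\|r^{m-j-\gamma+d/2}u\big\|_{H^j(g_b)},\qquad
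   \|u\|_{m,\gl}=\|u\|_m+|\gl|\,\|u\|_0. \]
On $\B$, $\|\cdot\|_0$ and $\|\cdot\|_m$ are the norms of $\cH$ and $\cD$. On
$X^\wedge$, $\|\cdot\|_0$ and $\sum_{j\le m}\|\cdot\|_j$ are norms for
\[ \cH_\wedge=(1+r)^{\gamma-m}\cK^{0,\gamma-m}\quad\text{and}\quad
   \cD_\wedge=(1+r)^{\gamma-m}\cK^{m,\gamma}. \]
The interpolation inequality
$\eps^j\|u\|_{H^j}\le C(\|u\|_{L^2}+\eps^m\|u\|_{H^m})$, applied on the shells
$e^k\le r\le e^{k+1}$ with $\eps=e^{-k}$, shows that $\|\cdot\|_{m,1}$ is an
equivalent norm on $\cD_\wedge$. If $\go$ is a cut-off function, then
$[A,\go]$ has order $m-1$ and compact support in the interior. The same
inequality therefore gives, on either manifold,
\begin{equation}\label{comm}
 \|[A,\go]u\|_0\le C|\gl|^{-1/m}\|u\|_{m,\gl}\quad\text{for } |\gl|\ge1.
\end{equation}

\section{Parameter-dependent estimates}\label{s-par}
Fix $0<\varphi<\pi/2$. Let $\gL$ be the closed sector
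$\{\varphi\le\arg\gl\le2\pi-\varphi\}\cup\{0\}$, and let
$\gL_\delta=\{\gl\in\gL:|\gl|\ge\delta\}$.

\subsection{Ellipticity and the model operator}
\begin{definition}\label{ell}
We call $A$ {\em parameter-elliptic} (on $\gL$, with respect to $\gamma$) if
\begin{enumerate}
\item[(i)] $\sigma_b(A)-\gl\ne0$ on $({}^bT^*\B\times\gL)\setminus0$;
\item[(ii)] $A_\wedge-\gl:\cK^{s,\gamma}\to\cK^{s-m,\gamma-m}$ is invertible
for some $s\in\R$ and all large $\gl\in\gL$.
\end{enumerate}
\end{definition}

The definition in \cite{Gil} also requires the conormal symbol to be
invertible on the line $\Re z=d/2-\gamma$. We will not need that condition.

The first lemma changes the weight at infinity so that the norms become
homogeneous under dilations. The freedom to do this was also noted in
\cite{SS}.

\begin{lemma}\label{model}
If $A$ is parameter-elliptic, then $A_\wedge-\gl:\cD_\wedge\to\cH_\wedge$ is
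invertible for all $\gl\in\gL\setminus\{0\}$, and
$\|u\|_{m,\gl}\le C\|(A_\wedge-\gl)u\|_0$ with $C$ independent of $\gl$.
\end{lemma}
\begin{proof}
Fix a large $\gl\in\gL$. By elliptic regularity (Lemma~\ref{reg}), (ii) holds
with $s=m$. Let $w=(1+\eps r)^{\gamma-m}$. The Leibniz rule gives
\[ w^{-1}A_\wedge w-A_\wedge=\sum_{j=1}^m(w^{-1}\partial_r^jw)\,P_j, \]
where $P_j$ is of Fuchs type and order $m-j$, with coefficients independent of
$r$ and $\eps$. Since $|w^{-1}\partial_r^jw|\le C\eps^j$, this difference is
$O(\eps)$ in $\cL(\cK^{m,\gamma},\cK^{0,\gamma-m})$. Taking $\eps>0$ small, we
see that $A_\wedge-\gl$ is invertible from $w\cK^{m,\gamma}=\cD_\wedge$ to
$w\cK^{0,\gamma-m}=\cH_\wedge$.

By continuity of the inverse, the estimate holds uniformly on the compact arc
of $\gL$ with this modulus. It extends to $\gL\setminus\{0\}$, together with
the invertibility, because the dilations
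$\kappa_\tau u(r,x)=\tau^{m-\gamma+d/2}u(\tau r,x)$ satisfy
\[ \|\kappa_\tau u\|_j=\tau^j\|u\|_j,\qquad
 (A_\wedge-\tau^m\gl)\kappa_\tau=\tau^m\kappa_\tau(A_\wedge-\gl).\qedhere \]
\end{proof}

\subsection{The interior parametrix}
The following construction is due to {\sc Seeley} \cite{See}. We denote the
Schatten classes by $\cS_p$; thus $\cS_1$ is the trace class, here on $\cH$.

\begin{lemma}\label{param}
Let $A=A_\rho$ be a smooth family satisfying {\rm(i)}, let
$\phi\in C_0^\infty(\iB)$ and $N>d$. For $\gl\in\gL_1$ there are operators
$Q_N(\gl)\in\cL(\cH,\cD)$ with $\supp Q_N(\gl)u\subset\supp\phi$ for all $u$,
such that
\[ (A-\gl)Q_N(\gl)=\phi+S_N(\gl),\qquad
   S_N(\gl)=\cO\big(|\gl|^{(d-N)/m}\big)\;\text{ in }\cS_1. \]
\end{lemma}
\begin{proof}
By a partition of unity we may assume that $\phi\prec\psi$, with $\psi$
compactly supported in an interior chart with coordinates $y$. For a symbol
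$b(y,\xi)$ vanishing for $y\notin\supp\phi$ let
\[ \op(b)u(y)=(2\pi)^{-d}\int e^{iy\xi}\,b(y,\xi)\,
   \widehat{\psi u}(\xi)\,d\xi. \]
This is an integral over $\xi$ of operators of rank one. Hence
\begin{equation}\label{rankone}
 \|\op(b)\|_{\cS_1}\le C\int\sup_y|b(y,\xi)|\,d\xi,\qquad
 \tr\op(b)=(2\pi)^{-d}\iint b\,dy\,d\xi
\end{equation}
whenever the first integral is finite. Let $p_m+\dots+p_0$ be the full symbol
of $A$ in the chart, and define
\[ q_0=\frac{\phi}{p_m-\gl},\qquad
   q_k=\frac{-1}{p_m-\gl}\sum_{\substack{|\alpha|+i+j=k\\ j<k}}
   \frac1{\alpha!}\,\partial_\xi^\alpha p_{m-i}\,D_y^\alpha q_j. \]
By induction, $q_k$ is a finite sum of terms
\begin{equation}\label{terms}
 c(\rho,y)\,\xi^\alpha(p_m-\gl)^{-l},\qquad
 \supp c(\rho,\cdot)\subset\supp\phi,
\end{equation}
of degree $|\alpha|-ml=-m-k$, with $c$ smooth. The operator
$Q_N=\op(q_0+\dots+q_{N-1})$ has order $-m$ and the stated support property,
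so it maps $\cH$ to $\cD$. By the Leibniz rule
$(A-\gl)Q_N=\phi+\op(s_N)$, where $s_N$ is a finite sum of terms \eqref{terms}
of degree at most $-N$. Condition (i) gives
$|p_m-\gl|\ge c\,(|\xi|+|\gl|^{1/m})^m$ on $\supp\phi$. Thus
$s_N=\cO((|\xi|+|\gl|^{1/m})^{-N})$, and \eqref{rankone} applies.
\end{proof}

\subsection{The resolvent bound}
We use {\sc Agmon}'s classical interior inequality \cite{Ag}: under (i), for
every compact $K\subset\iB$ and all large $\gl\in\gL$,
\begin{equation}\label{agmon}
 \|u\|_{m,\gl}\le C_K\|(A-\gl)u\|_0\quad
 \text{if } u\in\cD,\ \supp u\subset K.
\end{equation}
(For the principal part with frozen coefficients this is Plancherel's theorem;
a fine partition of unity gives the general case.)

\begin{proposition}\label{res}
Let $A=A_\rho$ be a smooth family of parameter-elliptic operators. There is
$\delta\ge1$ such that $A-\gl:\cD\to\cH$ has an inverse $R(\gl)=R_\rho(\gl)$
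for all $\rho$ and all $\gl\in\gL_\delta$. Moreover,
$\|R(\gl)f\|_{m,\gl}\le C\|f\|_0$, and $R(\gl)=\cO(1)$ in $\cL(\cH,\cD)$.
\end{proposition}
\begin{proof}
First fix $\rho$. With a cut-off function $\go$ let
$A'=A_\wedge+\go(r/\eps)(A-A_\wedge)$ on $X^\wedge$. Then
$\|(A'-A_\wedge)u\|_0\le C\eps\|u\|_m$. Fix $\eps<1/2$ so small that, by a
Neumann series, the conclusion of Lemma~\ref{model} holds for $A'$. Choose
cut-off functions $\go_1\prec\go_0\prec\go(r/\eps)$; thus $A'=A$ near
$\supp\go_0$. We apply the estimate for $A'$ to $\go_1u$, and \eqref{agmon} to
$(1-\go_1)u$. By \eqref{comm},
\[ \|u\|_{m,\gl}\le C\|(A-\gl)u\|_0+C|\gl|^{-1/m}\|u\|_{m,\gl},
   \qquad u\in\cD. \]
For large $\gl$ this proves injectivity and the asserted inequality. With
$Q_{d+1}$ from Lemma~\ref{param} for $\phi=1-\go_1$ we have
\[ (A-\gl)\big(\go_0(A'-\gl)^{-1}\go_1+Q_{d+1}\big)
   =1+[A,\go_0](A'-\gl)^{-1}\go_1+S_{d+1}. \]
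The right side is $1+O(|\gl|^{-1/m})$ in $\cL(\cH)$, which proves
surjectivity.

Since $R(\gl)$ is bounded in $\cL(\cH,\cD)$, a Neumann series gives the same
conclusions for nearby $\rho$, with the same $\delta$ and with $2C$ in place
of $C$. By compactness they hold uniformly in $\rho$. The derivatives are
bounded by repeated use of $\partial_\rho R=-R(\partial_\rho A)R$.
\end{proof}

Lemma~\ref{param} now yields
\begin{equation}\label{approx}
 R(\gl)\phi-Q_N(\gl)=-R(\gl)S_N(\gl)
 =\cO\big(|\gl|^{(d-N)/m}\big)\;\text{ in }\cS_1.
\end{equation}
In particular, if $\go$ is a cut-off function with
$\supp\go\cap\supp\phi=\emptyset$, then $\go Q_N=0$, so
\begin{equation}\label{offdiag}
 \go R(\gl)\phi=\cO\big(|\gl|^{-N}\big)\;\text{ in $\cS_1$ for every } N.
\end{equation}

\section{Asymptotics of the heat trace}\label{s-heat}
\subsection{The operator $e^{-tA}$}
In this subsection $A=A_\rho$ is any smooth family of parameter-elliptic
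operators. By Proposition~\ref{res}, $-A$ generates the analytic semigroup
\begin{equation}\label{dunford}
 e^{-tA}=\frac{i}{2\pi}\int_\gU e^{-t\gl}R(\gl)\,d\gl,\qquad t>0,
\end{equation}
where $\gU$ is the boundary of $\gL_\delta$, oriented from
$e^{i\varphi}\infty$ to $e^{-i\varphi}\infty$.

\begin{lemma}\label{smooth}
The map $(\rho,t)\mapsto e^{-tA_\rho}$, $t>0$, is smooth with values in
$\cS_1$.
\end{lemma}
\begin{proof}
Differentiation under the integral \eqref{dunford} shows that the map is
smooth with values in $\cL(\cH,\cD)$. The embedding $\cD\hookrightarrow\cH$
belongs to $\cS_p$ for $p=d+1$ (Lemma~\ref{schatten}), so the map is smooth
with values in $\cS_p$. Now use $e^{-tA}=(e^{-tA/p})^p$ and H\"older's
inequality for Schatten norms.
\end{proof}

All traces will be taken on $\cH$. The heat trace has the same value on every
$\cH^{s,\gamma}$ and $\cH^{s,\gamma-m}$, see Lemma~\ref{sametrace}.

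From now on $t=h^m$, and estimates in $h$ refer to $0<h\le1$. We may then
replace $\gU$ by $h^{-m}\gU$ in \eqref{dunford}. The substitution
$\gl\to h^{-m}\gl$ shows that, in $\cS_1$,
\begin{equation}\label{laplace}
 T(\gl)=\cO\big(|\gl|^{-N/m}\big)\quad\text{implies}\quad
 \int_{h^{-m}\gU}e^{-h^m\gl}\,T(\gl)\,d\gl=\cO(h^{N-m}).
\end{equation}
The classical interior expansion follows at once, with its dependence on
$\rho$.

\begin{lemma}\label{interior}
There are smooth densities $\mu_k(A)$ on $\iB$, $k\ge-d$, which are locally
determined by the symbol of $A$ and smooth in $\rho$, such that for all
$\phi\in C_0^\infty(\iB)$ and $N\ge0$,
\[ \tr\big(\phi\,e^{-h^mA}\big)
   =\sum_{k=-d}^{N-1}h^k\int_\B\phi\,\mu_k(A)+\cO(h^N). \]
\end{lemma}
\begin{proof}
We may assume that $\phi\prec\phi_1$, with $\phi_1$ compactly supported in an
interior chart. Then $\tr(\phi e^{-tA})=\tr(\phi e^{-tA}\phi_1)$. Let $Q_M$ be
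the parametrix for $\phi_1$, with $M=N+d+m$. By \eqref{approx} and
\eqref{laplace}, replacing $R(\gl)\phi_1$ with $Q_M(\gl)$ changes the trace by
$\cO(h^N)$. By homogeneity and Cauchy's formula,
\[ \frac{i}{2\pi}\int_{h^{-m}\gU}e^{-h^m\gl}q_k(y,\xi,\gl)\,d\gl
   =h^k\tilde q_k(y,h\xi), \]
where $\tilde q_k$ arises from $q_k$ on replacing each $(p_m-\gl)^{-l}$ in
\eqref{terms} with $e^{-p_m}/(l-1)!$. Since $\Re p_m\ge c|\xi|^m$ by (i),
$\tilde q_k$ decreases rapidly in $\xi$. By \eqref{rankone} its contribution
to the trace is $h^{k-d}\int\phi\,\mu_{k-d}$, where
$\mu_{k-d}=(2\pi)^{-d}\big(\int\tilde q_k\,d\xi\big)dy$. Near $\supp\phi$ this
expression involves only the symbol of $A$. The local densities agree on
overlaps because asymptotic expansions are unique.
\end{proof}

\subsection{The scaling equation}
Now let $A$ be a single parameter-elliptic operator. Fix cut-off functions
$\chi$ and $\go$ with $\chi=1$ on $[0,1]$ and $\supp\go\subset[0,1)$. For
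$0\le\rho\le1$ let $A_\rho=A$ outside the collar, and in the collar let
\[ A_\rho=r^{-m}\sum_{l=0}^m a_l\big(\theta_\rho(r)\big)(-r\partial_r)^l,
   \qquad \theta_\rho(r)=\chi(r)\rho r+(1-\chi(r))r. \]
This is a smooth family with $A_1=A$, and its coefficients are $a_l(\rho r)$
for $r\le1$. The symbol $\sigma_b(A_\rho)$ at $r$ is $\sigma_b(A)$ at
$\theta_\rho(r)$, and $(A_\rho)_\wedge=A_\wedge$. Hence every $A_\rho$ is
parameter-elliptic. By Lemma~\ref{smooth},
\begin{equation}\label{Z}
 Z(\rho,h)=\tr\big(\go\,e^{-h^mA_\rho}\big)
 \;\text{ is smooth on }[0,1]\times(0,\infty).
\end{equation}

\begin{proposition}\label{scaling}
Let $\eta=-r\go'(r)\in C_0^\infty(\iB)$ and
$f_k(\rho)=\int_\B\eta\,\mu_k(A_\rho)$. Then $f_k\in C^\infty([0,1])$, and for
every $N\ge0$,
\begin{equation}\label{transport}
 (\rho\partial_\rho-h\partial_h)Z=\sum_{k=-d}^{N-1}f_k(\rho)\,h^k+\cO(h^N).
\end{equation}
\end{proposition}
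\begin{proof}
Let $U_\tau$ be the pull-back by the flow of the vector field
$V=\chi r\partial_r$ on $\B$. Near the boundary
$U_\tau u(r,x)=u(e^\tau r,x)$, so $U_\tau$ is an isomorphism of $\cH$ and of
$\cD$. For fixed $\rho$ put
\[ \widehat A_\tau=e^{-m\tau}\,U_\tau^{-1}A_{e^\tau\rho}\,U_\tau,
   \qquad -1\le\tau\le0. \]
We have $\widehat A_\tau=A_\rho$ for $r<e^\tau$, and condition (i) in the
interior is preserved by diffeomorphisms and positive factors. Thus
$\widehat A_\tau$ is a smooth parameter-elliptic family, and
\[ B_\rho=\partial_\tau\widehat A_\tau\big|_{\tau=0}
   =\rho\partial_\rho A_\rho-mA_\rho+[A_\rho,V] \]
is a smooth family of operators of order at most $m$ that vanishes for $r<1$.
The trace is invariant under conjugation, so
\[ Z(e^\tau\rho,e^{-\tau}h)
   =\tr\big(\go(e^{-\tau}r)\,e^{-h^m\widehat A_\tau}\big). \]
Differentiating at $\tau=0$, as Lemma~\ref{smooth} permits, we obtain
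\[ (\rho\partial_\rho-h\partial_h)Z=\tr\big(\eta\,e^{-h^mA_\rho}\big)
   -\frac{i}{2\pi}\tr\int_{h^{-m}\gU}e^{-h^m\gl}\,
   \go R_\rho(\gl)B_\rho R_\rho(\gl)\,d\gl. \]
Choose $\phi\in C_0^\infty(\iB)$ equal to $1$ for $r\ge1$ and to $0$ near
$\supp\go$. Then $B_\rho=\phi B_\rho$, and $B_\rho R_\rho(\gl)=\cO(1)$ in
$\cL(\cH)$. By \eqref{offdiag} and \eqref{laplace} the last term is
$\cO(h^\infty)$. The first term is expanded by Lemma~\ref{interior}.
\end{proof}

\subsection{The full expansion}
It remains to integrate \eqref{transport}. The coefficients come out as finite
part integrals plus contributions of the singularity, in the form familiar
from \cite{Ch} and \cite{BS87}.

\begin{theorem}\label{main}
Let $A$ be a cone differential operator of order $m>0$ that is
parameter-elliptic on $\gL$ with respect to $\gamma$. Then
\begin{equation}\label{expansion}
 \tr e^{-tA}\sim\sum_{k=0}^\infty C_k\,t^{(k-n-1)/m}
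 +\sum_{k=0}^\infty C_k'\,t^{k/m}\log t\quad\text{as } t\to0^+.
\end{equation}
The constants depend on the symbols of $A$ in the following way. For $k\ge-d$,
\begin{equation}\label{finitepart}
 \int_\B\big(1-\go(r/\eps)\big)\mu_k(A)
 =\sum_{1\le j\le k}c_{kj}\,\eps^{-j}+L_k\log\eps+I_k+o(1)
 \quad\text{as }\eps\to0^+,
\end{equation}
and we have $C_{k+d}=I_k+\beta_k$ and, for $k\ge0$, $C_k'=L_k/m$. Here
$L_k=\beta_k=0$ for $k<0$. For $k\ge0$, the number $\beta_k$ depends on $A$
only through the derivatives $\partial_r^ia_l(0)$ with $i\le k$.
\end{theorem}

\begin{proof}
Fix $N\ge1$, and take Taylor expansions at $\rho=0$:
\[ Z(\rho,h)=\sum_{j=0}^{N-1}z_j(h)\rho^j+\tilde Z(\rho,h),\qquad
   f_k(\rho)=\sum_{j=0}^{N-1}f_{kj}\,\rho^j+\tilde f_k(\rho). \]
Recall that \eqref{transport} may be differentiated in $\rho$ any number of
times.

\medskip
{\it Step 1: The Taylor coefficients.}
Taking the coefficient of $\rho^j$ in \eqref{transport} gives
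$(j-h\partial_h)z_j\sim\sum_kf_{kj}h^k$, that is,
$\partial_h(h^{-j}z_j)\sim-\sum_kf_{kj}h^{k-j-1}$. Hence
\begin{equation}\label{zj}
 z_j(h)\sim\beta_jh^j-f_{jj}\,h^j\log h
 +\sum_{k\ge-d,\;k\ne j}\frac{f_{kj}}{j-k}\,h^k
\end{equation}
with a constant of integration $\beta_j$. We set $\beta_j=0$ for $j<0$.

\medskip
{\it Step 2: The Taylor remainder.}
Taking Taylor remainders in \eqref{transport} gives
\[ (\rho\partial_\rho-h\partial_h)\tilde Z
   =\sum_{k=-d}^{N-1}\tilde f_k(\rho)\,h^k+O(\rho^Nh^N). \]
We integrate the derivative of $\rho\mapsto\tilde Z(\rho,h/\rho)$ over $[h,1]$
and obtain
\[ \tilde Z(1,h)=\tilde Z(h,1)
   +\sum_{k=-d}^{N-1}h^k\int_h^1\tilde f_k(\rho)\rho^{-k-1}d\rho
   +O(h^N|\log h|). \]
Now $\tilde Z(h,1)=O(h^N)$ by \eqref{Z}. Since $\tilde f_k=O(\rho^N)$,
extending the integrals to $[0,1]$ also changes the sum by $O(h^N)$. Adding
\eqref{zj} for $j<N$, we find that as $h\to0^+$,
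\[ Z(1,h)=\sum_{k=-d}^{N-1}(J_k+\beta_k)h^k
   -\sum_{k=0}^{N-1}f_{kk}\,h^k\log h+O(h^N|\log h|), \]
where
\[ J_k=\sum_{0\le j<N,\;j\ne k}\frac{f_{kj}}{j-k}
   +\int_0^1\tilde f_k(\rho)\rho^{-k-1}d\rho \]
does not depend on $N>k$. Finally,
$\tr e^{-h^mA}=Z(1,h)+\tr\big((1-\go)e^{-h^mA}\big)$, and Lemma~\ref{interior}
applies to the last term. This proves \eqref{expansion}, with
\begin{equation}\label{coeff}
 C_{k+d}=\int_\B(1-\go)\mu_k(A)+J_k+\beta_k,\qquad C_k'=-\frac{f_{kk}}{m}.
\end{equation}

\medskip
{\it Step 3: Identification of the coefficients.}
For $\rho>0$ and $r<1$, the operator $A_\rho$ is the pull-back of $\rho^mA$
under $r\mapsto\rho r$. The densities $\mu_k$ are given by the same local
formula in every chart, and $\mu_k(\rho^mA)=\rho^k\mu_k(A)$. Hence
$f_k(\rho)=\rho^k\int\eta(r/\rho)\mu_k(A)$. Since
$\eta(r/\rho)=\rho\partial_\rho\big(\go(r/\rho)\big)$, it follows that
\[ \int_\B\big(1-\go(r/\eps)\big)\mu_k(A)
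   =\int_\B(1-\go)\mu_k(A)+\int_\eps^1f_k(\rho)\rho^{-k-1}d\rho. \]
Inserting the Taylor expansion of $f_k$ gives \eqref{finitepart}, with
$I_k=\int(1-\go)\mu_k(A)+J_k$ and with $L_k=-f_{kk}$ for $k\ge0$, $L_k=0$ for
$k<0$. So \eqref{coeff} is the stated formula.

Let $A'$ be another parameter-elliptic operator whose coefficients agree with
those of $A$ to order $k$ at $r=0$, and mark the corresponding objects with a
prime. For $i\le k$ the operator
$\partial_\rho^i(A'_\rho-A_\rho)|_{\rho=0}$ vanishes for $r<1$. Differentiate
\[ \go(R_\rho-R'_\rho)=\go R_\rho(A'_\rho-A_\rho)R'_\rho \]
$k$ times at $\rho=0$. By \eqref{offdiag}, every resulting term decreases
rapidly in $\cS_1$ as $|\gl|\to\infty$. By \eqref{laplace}, the functions
$z_k$ of $A$ and $A'$ differ by $O(h^\infty)$, and \eqref{zj} shows that they
have the same $\beta_k$.
\end{proof}

\renewcommand\thesubsection{\Alph{subsection}}
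\renewcommand\thetheorem{\Alph{subsection}.\arabic{theorem}}
\section{Appendix}
\subsection{Elliptic regularity}
\setcounter{theorem}{0}
We use the following standard fact, cf.\ \cite{Ko}, \cite{Sh}. On a manifold
of bounded geometry, let $T$ be a uniformly elliptic differential operator of
order $m$ whose coefficients are bounded with all derivatives. Then there is
an operator $P$, bounded from $H^{s-m}$ to $H^s$ for all $s$, such that
$K_1=1-PT$ and $K_2=1-TP$ are bounded from $H^s$ to $H^{s'}$ for all $s,s'$.
It is obtained by patching the usual local parametrices over a uniform cover.

\begin{lemma}\label{reg}
Let $\sigma_b(A)\ne0$ on ${}^bT^*\B\setminus0$ and let $\gl\in\C$. If one of
the operators
\[ A_\wedge-\gl:\cK^{s,\gamma}\to\cK^{s-m,\gamma-m},\qquad
   A-\gl:\cH^{s,\gamma}\to\cH^{s-m,\gamma-m} \]
is invertible for some $s$, then it is invertible for all $s$, and the
inverses agree on their common domains.
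\end{lemma}
\begin{proof}
Both metrics in \eqref{spaces} have bounded geometry. After the weights are
removed, the operator in question becomes an operator $T:H^s\to H^{s-m}$ as
above. If it is invertible for one $s$, then
$T^{-1}=P+PK_2+K_1T^{-1}K_2$. The right side is bounded from $H^{s-m}$ to
$H^s$ for every $s$, and it inverts $T$ because $C_0^\infty$ is dense.
\end{proof}

\subsection{Trace ideals}
\setcounter{theorem}{0}
\begin{lemma}\label{schatten}
The embedding $\cD\hookrightarrow\cH$ belongs to $\cS_p$ for $p=d+1$.
\end{lemma}
\begin{proof}
After the weights are removed, the embedding becomes multiplication by $r^m$
from $H^m(g_b)$ to $L^2(g_b)$. On a closed manifold of dimension $d$ the
$k$th singular value of $H^m\hookrightarrow L^2$ is $O(k^{-m/d})$. By passing
to the double of $\B$, we see that multiplication by any
$\phi\in C_0^\infty(\iB)$ is in $\cS_p(H^m,L^2)$. Write
$1=\sum_{j\ge0}\phi_j$ with $\phi_0=1-\go(er)$ and
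$\phi_j=\go(e^jr)-\go(e^{j+1}r)$ for $j\ge1$. The latter functions are
translates of each other along the cylinder, so their $\cS_p$ norms are
bounded. Thus $\|r^m\phi_j\|_{\cS_p}=O(e^{-jm})$, and $\sum_jr^m\phi_j$
converges in $\cS_p$.
\end{proof}

\begin{lemma}\label{sametrace}
Let $A$ be parameter-elliptic and $t>0$. Then $e^{-tA}$ is of trace class on
$E=\cH^{s,\gamma'}$ for all $s\in\R$ and $\gamma-m\le\gamma'\le\gamma$, and
its trace does not depend on $s$ or $\gamma'$.
\end{lemma}
\begin{proof}
Fix $\gl\in\gL_\delta$. By Lemma~\ref{reg}, $R(\gl)$ maps
$\cH^{s-m,\gamma-m}$ to $\cH^{s,\gamma}$ for all $s$. In
\[ e^{-tA}=R(\gl)^l\,\big[(A-\gl)^{2l}e^{-tA}\big]\,R(\gl)^l \]
the middle factor is bounded on $\cH$, since the semigroup is analytic. So
$e^{-tA}$ extends to a bounded map $\cH^{-lm,\gamma-m}\to\cH^{lm,\gamma}$ for
every $l\ge1$. On $E$ it is therefore the composition
$E\to\cH\to\cH\to E$ of three copies of $e^{-tA/3}$. The middle one is of
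trace class by Lemma~\ref{smooth}, and cyclicity gives
$\tr_Ee^{-tA}=\tr_{\cH}e^{-tA}$.
\end{proof}

\end{document}
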